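\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
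\renewcommand{\d}{\mathrm{d}}
\newcommand{\lm}{\mu^{\rm loop}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\conn}[1]{\overset{#1}{\longleftrightarrow}}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}

\title{Fields out of Brownian loop soups by counting clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give independent signs to the clusters of a planar Brownian loop soup of intensity $\theta\in(0,1/2]$, and restrict its multiplicative chaos $\Mc_\gamma$ to the positive clusters. Jego, Lupu and Qian proved that this measure, centred and divided by a connection probability $Z_\gamma=\gamma^{2(1-\theta)+o(1)}$, converges as $\gamma\to0$ to a field $h_\theta$. We give a short proof of their theorem, which uses neither the crossing exponent nor a coupling of conditioned clusters.

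The proof rests on an exact identity. Up to a universal factor, the probability that a thick point is connected to a set is a weighted count of the clusters that surround the point and are connected to the set. The weights increase to $1$ as $\gamma\to0$, so the required limits exist by monotone convergence. The identity also shows that $Z_\gamma\sim c\gamma^{2(1-\theta)}$ and that a macroscopic cluster hits a disc of radius $r$ with probability $\sim c'|\log r|^{\theta-1}$, as the same authors conjectured.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Brownian loop soup $\Lc_D$ of Lawler and Werner \cite{LW04} is a Poisson point process of loops in a planar domain $D$, with intensity $\theta\lm_D$. Two loops are in the same \emph{cluster} if a finite chain of intersecting loops joins them. By the work of Sheffield and Werner \cite{SW12}, there is a single cluster if $\theta>1/2$ and there are infinitely many if $\theta\le1/2$. At $\theta=1/2$, the Gaussian free field can be recovered by giving independent signs to the clusters \cite{Lup16,ALS23}.

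Jego, Lupu and Qian \cite{JLQb} discovered a counterpart $h_\theta$ of the free field for every $\theta\in(0,1/2]$. Their construction has two substantial ingredients. One is the crossing exponent $1-\theta$, computed in the separate paper \cite{JLQa}. The other is a limit theorem for ratios of connection probabilities \cite[Section 3]{JLQb}, obtained by coupling Markov chains of clusters conditioned to survive. We replace both by an exact answer to the following question:
\begin{center}
\emph{How likely is a thick point to be connected to a given set?}
\end{center}

\subsection{Main results}

Throughout, $\theta\in(0,1/2]$, the domain $D$ is bounded and simply connected, and $a=\gamma^2/2$. Let $\Mc_\gamma$, also written $\Mc_a$, be the multiplicative chaos of $\Lc_D$ \cite{ABJL}, normalised by $\E[\Mc_\gamma(\d x)]=2\,\d x$ on $D$. Given $\Lc_D$, the clusters receive independent uniform signs, and $\sigma_x$ denotes the sign of the cluster containing $x$.

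\begin{notation}
Loops and clusters are identified with the sets of points they visit. Clusters are defined in the same way for any family $\Lc$ of compact connected sets, and $A\conn{\Lc}B$ means that some cluster of $\Lc$ meets both $A$ and $B$.
\end{notation}

Let $\Xi_a^{x,D}$ be an $a$-thick loop at $x$, independent of the soup (see Section \ref{SS:paths}). Following \cite{JLQb}, set $\Mc_\gamma^+(\d x)=\ind{\sigma_x=1}\Mc_\gamma(\d x)$ and
\[
Z_\gamma:=\P\Big(0\conn{\Lc_\D\cup\Xi_a^{0,\D}}e^{-1}\partial\D\Big),
\qquad
(h_\gamma,f):=\frac1{Z_\gamma}\int_Df(x)\,\big(\Mc_\gamma^+(\d x)-\d x\big).
\]
The norm of $H^{-\eps}(\C)$ is given by $\|h\|_{H^{-\eps}}^2=\int(1+|\xi|^2)^{-\eps}|\hat h(\xi)|^2\,\d\xi$. The following is \cite[Theorem 1.2]{JLQb}, with a sharper last point.

\begin{theorem}[Construction of $h_\theta$]\label{T:main}
Let $\theta\in(0,1/2]$. As $\gamma\to0$:
\begin{enumerate}
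\item $(h_\gamma,f)$ has a limit in $L^2$ for every bounded measurable $f:\C\to\R$;
\item there is a random field $h_\theta$ such that $\E\|h_\gamma-h_\theta\|_{H^{-\eps}}^2\to0$ for every $\eps>0$;
\item $Z_\gamma\sim c_\theta\,a^{1-\theta}$ for some $c_\theta\in(0,\infty)$. In particular, $Z_\gamma=\gamma^{2(1-\theta)+o(1)}$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Crossing probability]\label{C:crossing}
As $r\to0$,
\[
\P\Big(r\D\conn{\Lc_\D}e^{-1}\partial\D\Big)\sim\frac{c_\theta}{\Gamma(\theta)}\,|\log r|^{\theta-1}.
\]
\end{corollary}

Both asymptotic equivalences were conjectured in \cite[Section 9.5]{JLQb}.

\paragraph{Idea of the proof}
Give each cluster $\Cc$ of $\Lc_\D$ that surrounds $0$ the weight $R(\Cc)^a$, where $R(\Cc)$ is a conformal radius, and let $w(a)$ be the expected total weight. Now remove the clusters connected to a set $A$ attached to $\partial\D$. Around $0$ there remains a loop soup in a random domain $W$, whose clusters have expected total weight $\CR(0,W)^aw(a)$. But $\CR(0,W)^a$ is also the probability that the thick loop stays in $W$. Subtracting,
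\[
\P(\text{the thick loop is connected to }A)=\frac1{w(a)}\,\E\sum_{\Cc\text{ connected to }A}R(\Cc)^a .
\]
The sum is monotone in $a$, which gives the convergence of ratios. Moreover, a cluster born at scale $e^{-k}$ is avoided by all larger loops with probability of order $k^{-\theta}$. Thus $w(a)\asymp\sum_ke^{-ak}k^{-\theta}\asymp a^{\theta-1}$, which gives the exponent. Applying the identity at two points gives the covariance of the field.

\subsection{Relation to other works}

From \cite[Section 4]{JLQb} we keep the reduction of the second moment to a connection probability between two thick loops, and the use of two disjoint discs together with the depths reached in them by the other loops. No result of \cite{JLQa,JLQb} is used. Our inputs are basic properties of the loop measure \cite{LW04}, the absence of percolation \cite{SW12}, and the moments of the unsigned chaos \cite{ABJL}. They are stated in Section \ref{S:prelim}.

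The closest argument is due to Cai and Gao \cite{CG26b} (see also \cite{CG26a}), who study Malliavin--Kontsevich--Suhov measures on simple loops. Their Proposition 2.1 is a first moment identity for such a measure, obtained by removing successive generations of Brownian loops, with a cutoff at a small Euclidean radius. Their Lemma 2.7 is the analogue of our Proposition \ref{P:count}. Theorem \ref{T:identity} below can be viewed as a version of their identity in which a power of the conformal radius replaces the cutoff. This weight is exactly covariant and matches the law of the thick loop, so no error term appears.

Cai and Gao deduce the order of the crossing probability up to constants, and attribute another proof to Cai, Liu, Qian, Sun and Wu. Enguehard \cite{Eng26} obtains the same estimate from random coverings of the line, and inserts it into the framework of \cite{JLQb} to sharpen the bounds on the covariance of $h_\theta$. Corollary \ref{C:crossing} is left open in \cite{CG26b,Eng26}.

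Three older ideas are also in the background. The conformal radii of nested loops form a renewal process \cite{SSW09}, and our identity is of Wald type. Intensity measures of nested loops were studied in \cite{KW16}. Conformal radii of holes were used to differentiate the chaos of the free field at $\gamma=0$ in \cite{ALS20}.

\subsection{Organisation of the paper}

\begin{itemize}[leftmargin=*]
\item Section \ref{S:prelim}: definitions, quoted results, and two estimates on Brownian loops.
\item Section \ref{S:count}: the counting identity, the asymptotics of $Z_\gamma$, and Corollary \ref{C:crossing}.
\item Section \ref{S:field}: the convergence of $h_\gamma$.
\end{itemize}

\section{Preliminaries}\label{S:prelim}

\subsection{Measures on paths and clusters}\label{SS:paths}

\begin{itemize}[leftmargin=*]
\item $D(x,r)$: open disc, with $\D=D(0,1)$. $\CR(x,W)$: conformal radius of $W$ seen from $x$, with $\CR(x,\varnothing)=0$.
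\item $p_D$, $G_D$, $\P^{x,x}_{D,t}$: heat kernel, Green function and bridge law in $D$ for the generator $\Delta$. We have $2\pi G_D(x,y)\le\log(\diam D/|x-y|)$.
\item $\mu_D^{x,x}=\int_0^\infty p_D(t,x,x)\P^{x,x}_{D,t}\,\d t$ and $\lm_D=\int_D\int_0^\infty p_D(t,x,x)\P^{x,x}_{D,t}\,\frac{\d t}t\,\d x$. Up to rooting and parametrisation, $\lm$ is conformally invariant \cite[Proposition 6]{LW04}.
\item $\Lc_U$, for $U\subset D$ open: the loops of $\Lc_D$ contained in $U$. This is a loop soup in $U$, independent of $\Lc_D\setminus\Lc_U$.
\item $\Xi_a^{x,D}$: concatenation of the excursions of a Poisson point process with intensity $2\pi a\,\mu_D^{x,x}$. The factor $2\pi$ is as in \cite{ABJL}. It is the normalisation under which \eqref{E:restriction}, used throughout \cite{JLQb}, holds.
\end{itemize}

Let $K$ be a closed set with $x\notin K$, and let $\tau$ be its hitting time by a Brownian motion $B$ killed on $\partial D$. By the strong Markov property,
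\begin{equation}\label{E:hit}
\mu_D^{x,x}(\wp\cap K\ne\varnothing)=\E_x[G_D(B_\tau,x);\,\tau<\infty].
\end{equation}
If $K=\partial W$, where $x\in W\subset D$ and $W$ is simply connected, the right hand side is the value at $(x,x)$ of $G_D-G_W$. Therefore
\begin{equation}\label{E:restriction}
\P(\Xi_a^{x,D}\subset W)=\big(\CR(x,W)/\CR(x,D)\big)^a.
\end{equation}
Conditionally on this event, $\Xi_a^{x,D}$ has the law of $\Xi_a^{x,W}$.

\begin{lemma}\label{L:touch}
Let $S$ be a connected Borel set with more than one point. Under $\lm_D$ or $\mu_D^{x,x}$, almost every path that meets $\overline S$ meets $S$.
\end{lemma}

\begin{proof}
Just after it first hits $\overline S$, a Brownian bridge closes arbitrarily small circuits around the hitting point. If the circuit is small enough, $S$ has points on both sides of it and must meet it.
\end{proof}

The assumption $\theta\le1/2$ is used only through the next result.

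\begin{theorem}[{\cite[Sections 9--11, in particular Lemmas 9.4 and 9.6]{SW12}}]\label{T:SW}
Let $\theta\le1/2$. Almost surely, every cluster of $\Lc_\D$ is at positive distance from $\partial\D$. The probability that $k$ disjoint chains of loops cross a fixed annulus decays exponentially in $k$.
\end{theorem}

Consequently, for each $\delta>0$,
\begin{equation}\label{E:finite}
\E\,\#\{\text{clusters of $\Lc_\D$ with diameter at least $\delta$}\}<\infty.
\end{equation}
Indeed, each such cluster crosses one of finitely many fixed small annuli in $2\D$, and distinct clusters give disjoint chains in $\Lc_{2\D}$.

\subsection{Moments of the multiplicative chaos}

A measurable function $F(x,\Lc)$ is \emph{admissible} if it does not depend on the order in which each loop traces its excursions from $x$. Let $\widehat\Xi_a^x=\{\Xi_{a_i}^{x,D}\}_{i\ge1}$ consist of conditionally independent thick loops, where $(a_i)$ is a Poisson--Dirichlet$(\theta)$ partition of $a$. We only need to know that these loops all visit $x$ and that their union is distributed as the range of $\Xi_a^{x,D}$. In particular, $\widehat\Xi_a^x$ can be replaced by $\Xi_a^{x,D}$ in connection events.

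\begin{theorem}[{\cite[Theorems 1.1 and 1.8, Remark 1.3]{ABJL}}]\label{T:chaos}
Let $a\in(0,1)$. The measure $\Mc_a$ is a measurable function of $\Lc_D$ which is invariant under reordering excursions. For admissible $F\ge0$, and with $\widehat\Xi_a^x$ independent of $\Lc_D$,
\begin{equation}\label{E:palm}
\E\int_DF(x,\Lc_D)\,\Mc_a(\d x)=2\int_D\E\,F(x,\Lc_D\cup\widehat\Xi_a^x)\,\d x.
\end{equation}
Moreover,
\begin{equation}\label{E:second}
\E[\Mc_a(\d x)\Mc_a(\d y)]\le4\big(1+\Delta_a(x,y)\big)\,\d x\,\d y,
\qquad
\Delta_a:=\sum_{n\ge1}\frac{\Gamma(\theta)\,(2\pi aG_D)^{2n}}{n!\,\Gamma(n+\theta)}.
\end{equation}
\end{theorem}

More precisely, the right hand side of \eqref{E:second} is identified in \cite{ABJL} as the limit of the second moments of the measures approximating $\Mc_a$, and \eqref{E:second} follows by Fatou's lemma. Write $\ell(x,y)=1+|\log|x-y||$. Since $\Gamma(n+\theta)\ge\theta\,\Gamma(\theta)(n-1)!$,
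\begin{equation}\label{E:Delta}
\Delta_a(x,y)\le\theta^{-1}\big(2\pi aG_D(x,y)\big)^2e^{4\pi aG_D(x,y)}\le Ca^2\,\ell(x,y)^2\,|x-y|^{-2a}.
\end{equation}

\subsection{Preliminary estimates}

We use the bubble decomposition of the loop measure; see \cite[Proposition 8]{LW04} or \cite[Section 2.1.3]{FL13}. Let $\mathbf n$ be the measure on Brownian excursions $X$ in $\D$ from a uniform point of $\partial\D$, normalised so that those reaching $e^{-t}\partial\D$ have mass $1/t$. Let $\beta=\frac1\pi\int_0^{2\pi}\mu_\D^{\rm bub}(e^{i\phi})\,\d\phi$ be the measure on bubbles, that is, excursions conditioned to end where they start. Up to a stopping time $\tau$ smaller than the lifetime,
\begin{equation}\label{E:density}
\frac{\d\beta}{\d\mathbf n}=\frac{1-|X_\tau|^2}{|X_\tau-X_0|^2}.
\end{equation}
Rooting each loop at its farthest point from $0$ gives $\lm_\C=\int_\R\beta_u\,\d u$, where $\beta_u$ is the image of $\beta$ under $z\mapsto e^uz$. By inversion, the same holds with the closest point and outward excursions.

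The limit in the first estimate is the normalised loop measure of Field and Lawler \cite{FL13}.

\begin{lemma}\label{L:log}
Fix $\lambda\in(0,1)$. For a connected Borel set $K\subset\lambda\overline\D$ with $\diam K\ge\lambda/e$, let
\[
\Lambda_k(K):=\lm_{e^k\D}(\wp\cap K\ne\varnothing,\ \wp\not\subset\D),\qquad k\ge1.
\]
Then $\Lambda_k(K)-\log k$ is bounded uniformly in $k$ and $K$, and it converges as $k\to\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:touch} we may assume that $K$ is closed. Constants will depend only on $\lambda$. The decomposition above gives
\[
\Lambda_k(K)=\int_0^k\big(1+O(e^{-u})\big)\,\mathbf n(X\text{ hits }e^{-u}K)\,\d u,
\]
and the $\mathbf n$-mass is at most $1/(u+|\log\lambda|)$. For $u\ge1$ it is at least $(1-q)/u$, where $q$ is the supremum over $|z|=e^{-u}$ of the probability that Brownian motion from $z$ reaches $\partial\D$ before $e^{-u}K$.

From such a point $z$, Brownian motion hits $e^{-u}K$ before radius $e^{1-u}$ with probability at least some $c>0$, because $K$ is connected and $\diam K\ge\lambda/e$. From radius $e^{1-u}$, it reaches $\partial\D$ before radius $e^{-u}$ with probability $1/u$. Hence $q\le(1-c)(1/u+q)$, so $q\le1/(cu)$. The integrand is therefore bounded, and equals $1/u+O(u^{-2})$ for $u\ge1$.
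\end{proof}

For the second estimate, let $U=D(x,r)$ and $V=D(y,r)$ be disjoint discs contained in $D$, and set
\begin{equation}\label{E:discs}
U_s=D(x,re^{-s}),\qquad V_t=D(y,re^{-t}),\qquad L=\log(\diam D/r)\ge1.
\end{equation}
Bounds of the following kind are standard; compare \cite[Section 4]{JLQa} and \cite[Proposition 5.1]{Qia26}.

\begin{lemma}\label{L:deep}
For $s,t\ge1$,
\begin{gather}
\lm_D(\wp\text{ meets }U_s,\ \wp\not\subset U)\le\frac{3L}s,
\qquad
\lm_D(\wp\text{ meets }U_s\text{ and }V_t)\le\frac{3L^2}{st},\label{E:deep_loop}\\
\P(\Xi_a^{x,D}\not\subset U)\le aL,
\qquad
\P(\Xi_a^{x,D}\text{ meets }V_t)\le\frac{aL^2}t.\label{E:deep_thick}
\end{gather}
\end{lemma}

\begin{proof}
Since $D\subset D(y,re^L)$, Brownian motion started outside $V$ reaches $\overline{V_t}$ before leaving $D$ with probability at most $L/(L+t)$, for any $t>0$. The same holds at $x$. As $2\pi G_D(\cdot,x)\le L$ outside $U$, \eqref{E:deep_thick} follows from \eqref{E:hit}.

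Root a loop counted in \eqref{E:deep_loop} at its closest point to $x$, at distance $re^{-u}$ with $u>s$. It has to reach $\partial U$, which has excursion mass $1/u$. It later has to return to radius $re^{1-u}$ without leaving $D$, which has probability at most $L/(L+u-1)\le L/u$. At that time the density \eqref{E:density} is at most $(e+1)/(e-1)<3$. Integrating $3L/u^2$ over $u>s$ gives the first bound. For the second, we require a visit to $V_t$ between the two steps, which costs a further factor of at most $L/t$.
\end{proof}

\section{Connection probabilities and counting of clusters}\label{S:count}

A loop $\wp$ \emph{surrounds} $x$ if $x$ lies in a bounded component $O_\wp$ of $\C\setminus\wp$. For a simply connected domain $U\ni x$, let $\Sf_x(U)$ be the set of clusters of $\Lc_U$ that contain such a loop. For $\Cc\in\Sf_x(U)$, set
\[
R_x(\Cc):=\sup\{\CR(x,O_\wp):\wp\in\Cc\text{ surrounds }x\}.
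\]
If $U=D(x,r)$, then $0<R_x(\Cc)\le r$. Define
\[
w(a):=\E\sum_{\Cc\in\Sf_0(\D)}R_0(\Cc)^a,
\qquad
n(t):=\E\,\#\{\Cc\in\Sf_0(\D):\Cc\not\subset e^{-t}\D\}.
\]
A conformal map $\psi$ defined on $\D$ sends $O_\wp$ to $O_{\psi(\wp)}$ and multiplies its conformal radius by $|\psi'(0)|$. Hence, for every bounded simply connected $W\ni x$,
\begin{equation}\label{E:covariant}
\E\sum_{\Cc\in\Sf_x(W)}R_x(\Cc)^a=\CR(x,W)^a\,w(a).
\end{equation}
This section proves the next two statements, on which the whole construction rests.

\begin{theorem}[Counting identity]\label{T:identity}
Let $U=D(x,r)$. Let $\Ac$ be a deterministic countable family of compact connected sets, none reduced to a point, and let $A\in\Ac$ with $A\not\subset U$. For all $a>0$,
\begin{equation}\label{E:identity}
\P\Big(x\conn{\Lc_U\cup\Ac\cup\Xi_a^{x,U}}A\Big)
=\frac1{w(a)}\,\E\sum_{\Cc\in\Sf_x(U)}\Big(\frac{R_x(\Cc)}r\Big)^a\,\ind{\Cc\conn{\Lc_U\cup\Ac}A}.
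\end{equation}
\end{theorem}

\begin{proposition}\label{P:count}
For all $a>0$, $w(a)$ is finite, and $w(a)\sim c_0\Gamma(1-\theta)\,a^{\theta-1}$ as $a\to0$ for some $c_0\in(0,\infty)$. Moreover, $n(t)\le Ct^{1-\theta}$ for $t\ge1$.
\end{proposition}

\subsection{Clusters at a given scale: proof of Proposition \ref{P:count}}

\begin{proof}
Let $\nu$ be the intensity measure of $\Sf_0(\D)$, and let $\rad\Cc=\sup_{z\in\Cc}|z|$. If $\Cc\in\Sf_0(\D)$, then $0$ is in the convex hull of $\Cc$, so $\diam\Cc\ge\rad\Cc$. By \eqref{E:finite}, $\nu(\rad\ge\delta)<\infty$ for all $\delta>0$. Since $\nu\ne0$, and $\rad<1$ almost everywhere by Theorem \ref{T:SW}, we can fix $\lambda\in(0,1)$ such that the restriction $\nu_0$ of $\nu$ to $\{\lambda/e<\rad\le\lambda\}$ is finite and nonzero.

The clusters of $\Lc_{e^k\D}$ contained in $\D$ are exactly the clusters of $\Lc_\D$ that meet no loop of $\Lc_{e^k\D}\setminus\Lc_\D$. These other loops are independent of $\Lc_\D$, and they all avoid a given $\Cc$ with probability $e^{-\theta\Lambda_k(\Cc)}$. Scaling by $e^{-k}$, we obtain for $a\ge0$ and integers $k\ge1$,
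\[
\int_{\{\lambda e^{-k-1}<\rad\le\lambda e^{-k}\}}R_0^a\,\d\nu=e^{-ak}k^{-\theta}u_k(a),
\qquad
u_k(a):=\int R_0^a\,e^{-\theta(\Lambda_k-\log k)}\,\d\nu_0.
\]
By Lemma \ref{L:log} and dominated convergence, $u_k(a)$ is bounded, and tends to some $c_0\in(0,\infty)$ as $(k,a)\to(\infty,0)$. Taking $a=0$ and summing over $k\le t$ gives the bound on $n(t)$. Summing over all $k$ shows that $w(a)$ is finite and that
\[
w(a)=O(1)+\sum_{k\ge1}e^{-ak}k^{-\theta}u_k(a)\sim c_0\Gamma(1-\theta)\,a^{\theta-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T:identity}}

\begin{proof}
By scaling, assume that $x=0$ and $U=\D$. Let $S$ be the cluster of $A$ in $\Lc_\D\cup\Ac$. It is connected and not contained in $\D$, so every component of $\D\setminus\overline S$ is simply connected. Let $W$ be the component containing $0$, with $W=\varnothing$ if $0\in\overline S$. The event on the left of \eqref{E:identity} occurs if and only if $\Xi_a^{0,\D}$ meets $S$. By Lemma \ref{L:touch} and \eqref{E:restriction},
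\begin{equation}\label{E:laplace}
\P\Big(0\conn{\Lc_\D\cup\Ac\cup\Xi_a^{0,\D}}A\Big)=1-\E[\CR(0,W)^a].
\end{equation}

Given $S$, the loops of $\Lc_\D$ that avoid $S$ form a loop soup in $\D\setminus\overline S$. This is the usual Markov property (compare \cite[Lemma 9.2]{SW12}), and we recall the argument. Let $S_0=A$, and let $S_{k+1}$ be the union of the members of $\Lc_\D\cup\Ac$ that meet $S_k$, so that $S_k\uparrow S$. Let $\Fc_k$ be generated by the loops that meet $S_k$. Since $S_{k+1}$ is $\Fc_k$-measurable, induction shows that, given $\Fc_k$, the loops avoiding $S_k$ form a Poisson process with intensity $\theta\,\ind{\wp\cap S_k=\varnothing}\lm_\D(\d\wp)$. Let $k\to\infty$ in the conditional Laplace functional, using test functions supported on loops of diameter at least $\delta$, which have finite mass. We get the same statement for $S$, and Lemma \ref{L:touch} allows us to replace $S$ by $\overline S$.

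A loop in a component other than $W$ cannot surround $0$, since that component is simply connected. So the members of $\Sf_0(\D)$ not connected to $A$ are exactly those of $\Sf_0(W)$. By \eqref{E:covariant},
\[
w(a)=\E\sum_{\Cc\in\Sf_0(\D)}R_0(\Cc)^a\,\ind{\Cc\conn{\Lc_\D\cup\Ac}A}+w(a)\,\E[\CR(0,W)^a].
\]
Divide by $w(a)\in(0,\infty)$ and compare with \eqref{E:laplace}.
\end{proof}

\subsection{Asymptotic behaviour of \texorpdfstring{$Z_\gamma$}{Z gamma}}

\begin{proof}[Proof of Theorem \ref{T:main}, point 3]
Apply Theorem \ref{T:identity} in $\D$ with $A=\{e^{-1}\le|z|\le1\}$ and $\Ac=\{A\}$. The left hand side is $Z_\gamma$. By monotone convergence,
\begin{equation}\label{E:Z}
w(a)Z_\gamma=\E\sum_{\Cc\in\Sf_0(\D)}R_0(\Cc)^a\,\ind{\Cc\not\subset e^{-1}\D}\xrightarrow[a\to0]{}n(1).
\end{equation}
We have $n(1)>0$, since a single loop may surround $0$ and meet $A$. Proposition \ref{P:count} now gives the claim, with $c_\theta=n(1)/(c_0\Gamma(1-\theta))$.
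\end{proof}

\begin{proof}[Proof of Corollary \ref{C:crossing}]
Keep the same $A$, take $S$ and $W$ as above, and let $Y=-\log\CR(0,W)$. By \eqref{E:laplace},
\[
\int_0^\infty e^{-at}\,\P(Y>t)\,\d t=Z_\gamma/a\sim c_\theta\,a^{-\theta}.
\]
Karamata's Tauberian theorem for monotone densities \cite[XIII.5, Theorem 4]{Fel71} turns this into $\P(Y>t)\sim c_\theta t^{\theta-1}/\Gamma(\theta)$. For $r<e^{-1}$ the crossing event is $\{\dist(0,S)<r\}$. We conclude with Koebe's estimate $\dist(0,S)\le\CR(0,W)\le4\dist(0,S)$.
\end{proof}

\section{Construction of \texorpdfstring{$h_\theta$}{h theta}: proof of Theorem \ref{T:main}}\label{S:field}

We state two intermediate results, deduce the theorem, and then prove them. By \eqref{E:palm}, $\Mc_a$-almost every point lies on a loop and so has a sign. We can thus write, on $D$,
\[
Z_\gamma h_\gamma=s_a+v_a,
\qquad
s_a(\d x):=\tfrac12\sigma_x\Mc_a(\d x),
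\qquad
v_a(\d x):=\tfrac12\Mc_a(\d x)-\d x.
\]
For $a,b\in(0,1)$ and $x\ne y$, let
\[
p_{a,b}(x,y):=\P\Big(x\conn{\Lc_D\cup\Xi_a^{x,D}\cup\Xi_b^{y,D}}y\Big),
\]
where the soup and the two thick loops are independent.

\begin{lemma}\label{L:moment}
For $a,b\in(0,1)$, as measures on $D\times D$,
\[
\E[s_a(\d x)s_b(\d y)]\ge p_{a,b}\,\d x\,\d y
\qquad\text{and}\qquad
\E[s_a(\d x)s_a(\d y)]\le(p_{a,a}+\Delta_a)\,\d x\,\d y.
\]
\end{lemma}

\begin{proposition}\label{P:two}
There is $C=C(\theta,D)$ such that, for all $a,b\in(0,1)$ and all distinct $x,y\in D$,
\begin{equation}\label{E:dom}
w(a)w(b)\,p_{a,b}(x,y)\le C\,\ell(x,y)^2.
\end{equation}
Let $U=D(x,r)$ and $V=D(y,r)$ be disjoint discs in $D$, and let $N_{x,y}$ be the number of pairs $(\Cc,\Cc')\in\Sf_x(U)\times\Sf_y(V)$ that lie in a common cluster of $\Lc_D$. Then
\begin{equation}\label{E:lim}
w(a)w(b)\,p_{a,b}(x,y)\to\E[N_{x,y}]\qquad\text{as }(a,b)\to(0,0).
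\end{equation}
\end{proposition}

In particular, $C_\theta(x,y):=\E[N_{x,y}]/n(1)^2$ does not depend on $r$.

\begin{proof}[Proof of Theorem \ref{T:main}, points 1 and 2]
We may assume that $f\ge0$ and $\eps<1$. For point 1, let $\Phi(x,y)=f(x)f(y)$. For point 2, let $\Phi$ be the Bessel kernel, for which $\iint\Phi\,\d m\,\d m'$ is the inner product in $H^{-\eps}(\C)$ of two measures $m,m'$ of finite energy. In both cases $0\le\Phi(x,y)\le C|x-y|^{2\eps-2}$ on $D\times D$. We must show that $(h_\gamma)$ is Cauchy for the form
\[
\langle m,m'\rangle:=\E\iint\Phi(x,y)\,m(\d x)\,m'(\d y).
\]

Let $a=\gamma^2/2$ and $b=\gamma'^2/2$ be at most $\eps/2$. By \eqref{E:Delta}, $\iint\Phi\Delta_a\le Ca^2$. By \eqref{E:second}, $\langle\Mc_a,\Mc_a\rangle$ is then finite, so the integrals below converge absolutely, and $\langle v_a,v_a\rangle\le Ca^2$. Since $a/Z_\gamma\to0$ by point 3, the term $v_a/Z_\gamma$ tends to $0$.

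By Proposition \ref{P:two}, \eqref{E:Z} and dominated convergence,
\[
\frac1{Z_\gamma Z_{\gamma'}}\iint\Phi\,p_{a,b}\longrightarrow I:=\iint\Phi\,C_\theta<\infty
\qquad\text{as }\gamma,\gamma'\to0.
\]
Lemma \ref{L:moment} therefore gives $\langle s_a,s_a\rangle/Z_\gamma^2\to I$ and $\liminf\,\langle s_a,s_b\rangle/(Z_\gamma Z_{\gamma'})\ge I$. Hence
\[
\limsup_{\gamma,\gamma'\to0}\Big\langle\frac{s_a}{Z_\gamma}-\frac{s_b}{Z_{\gamma'}},\frac{s_a}{Z_\gamma}-\frac{s_b}{Z_{\gamma'}}\Big\rangle\le I+I-2I=0.\qedhere
\]
\end{proof}

\begin{remark}
The proof identifies $C_\theta$ as the covariance of $h_\theta$. It is positive, so the field is not zero. Indeed, for $s$ large, with positive probability $\Lc_U$ has a loop surrounding $U_s$, $\Lc_V$ has a loop surrounding $V_s$, and a third loop meets both $U_s$ and $V_s$. On this event $N_{x,y}\ge1$.
\end{remark}

\subsection{Proof of Lemma \ref{L:moment}}

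\begin{proof}
Let $F(x,y,\Lc)\ge0$ be measurable and depend only on the ranges of the loops. We claim that
\begin{equation}\label{E:palm2}
\E\iint F(x,y,\Lc_D)\,\Mc_a(\d x)\Mc_b(\d y)\ge4\iint\E\,F(x,y,\Lc_D\cup\widehat\Xi_a^x\cup\widehat\Xi_b^y)\,\d x\,\d y.
\end{equation}
This implies the lemma. Indeed, averaging over the signs gives
\[
\E[s_a(\d x)s_b(\d y)]=\tfrac14\,\E\big[\ind{x\conn{\Lc_D}y}\,\Mc_a(\d x)\Mc_b(\d y)\big],
\]
so the lower bound is \eqref{E:palm2} on the connection event. For the upper bound, apply \eqref{E:palm2} on the complementary event and subtract it from \eqref{E:second}.

We prove \eqref{E:palm2} by using \eqref{E:palm} twice. Fix a half-open dyadic square $Q$. Split $\Lc_D$ into the loops $\Lc'$ that avoid $Q$ and the loops $\Lc''$ that meet it. Let $m$ be the restriction of $\Mc_b$ to the points visited by no loop of $\Lc''$. A fixed point is almost surely on no loop, so for admissible $H\ge0$,
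\begin{equation}\label{E:palm_m}
\E\int H(y,\Lc_D)\,m(\d y)=2\int_D\E\big[H(y,\Lc_D\cup\widehat\Xi_b^y);\ \widehat\Xi_b^y\text{ avoids }Q\big]\,\d y.
\end{equation}

We first check that $m$ is a function of $\Lc'$. For a Borel set $B$, let $X=m(B)\in L^2$, and let $\bar X=\E[X\,|\,\Lc']$ be obtained by integrating out $\Lc''$. Both are admissible by Theorem \ref{T:chaos}. The right hand side of \eqref{E:palm_m} is the same for $H=\mathbf 1_B(y)X$ and $H=\mathbf 1_B(y)\bar X$, because the added loops avoid $Q$ and $\Lc''$ is independent of the rest. Thus $\E[X^2]=\E[X\bar X]=\E[\bar X^2]$, and $X=\bar X$ almost surely.

Adding loops through a point $x\in Q$ does not change $\Lc'$. So \eqref{E:palm} at $x$, followed by \eqref{E:palm_m} at $y$, gives
\begin{align*}
\E\int_Q\Mc_a(\d x)\int F(x,y,\Lc_D)\,m(\d y)
&=2\int_{Q\cap D}\d x\ \E\int F(x,y,\Lc_D\cup\widehat\Xi_a^x)\,m(\d y)\\
&=4\int_{Q\cap D}\d x\int_D\d y\ \E\big[F(x,y,\Lc_D\cup\widehat\Xi_a^x\cup\widehat\Xi_b^y);\ \widehat\Xi_b^y\text{ avoids }Q\big].
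\end{align*}
Use $m\le\Mc_b$, sum over the squares of side $2^{-j}$, and let $j\to\infty$. For $x\ne y$, the range of $\widehat\Xi_b^y$ is compact and almost surely avoids $x$, so \eqref{E:palm2} follows by monotone convergence.
\end{proof}

\subsection{Proof of Proposition \ref{P:two}}

\begin{proof}
We use the notation \eqref{E:discs} and write $\Xi^x=\Xi_a^{x,D}$ and $\Xi^y=\Xi_b^{y,D}$. Let $J$ be the connection event defining $p_{a,b}(x,y)$, and let $E=\{\Xi^x\subset U,\ \Xi^y\subset V\}$. In the first three steps, constants depend only on $\theta$.

\medskip
\noindent\textbf{Step 1: an exact formula on $E$.}
Given $E$, the thick loops are distributed as $\Xi_a^{x,U}$ and $\Xi_b^{y,V}$. Condition on $\Ac=(\Lc_D\setminus\Lc_U)\cup\{\Xi^y\}$, and apply Theorem \ref{T:identity} in $U$ with $A=\Xi^y$:
\[
w(a)\,\P(J\,|\,E)=\E\sum_{\Cc\in\Sf_x(U)}\Big(\frac{R_x(\Cc)}r\Big)^a\,\ind{\Cc\conn{\Lc_D\cup\Xi_b^{y,V}}y}.
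\]
Next condition on $\Ac=\Lc_D\setminus\Lc_V$, which determines $\Sf_x(U)$. For each $\Cc$, apply Theorem \ref{T:identity} in $V$, taking for $A$ a loop of $\Cc$:
\begin{equation}\label{E:exact}
w(a)w(b)\,\P(J\,|\,E)=\E\sum_{\Cc\in\Sf_x(U)}\ \sum_{\Cc'\in\Sf_y(V)}\Big(\frac{R_x(\Cc)}r\Big)^a\Big(\frac{R_y(\Cc')}r\Big)^b\,\ind{\Cc\conn{\Lc_D}\Cc'}.
\end{equation}
The right hand side increases to $\E[N_{x,y}]$ as $a$ and $b$ decrease to $0$.

\medskip
\noindent\textbf{Step 2: $\E[N_{x,y}]\le CL^2$.}
Let $\Oc=\Lc_D\setminus(\Lc_U\cup\Lc_V)$. Let $T_x$ be the smallest $s\ge1$ such that no loop of $\Oc$ meets $U_s$, and define $T_y$ in the same way. The discs $U_s$ and $V_t$ can be met either by one loop or by two distinct loops. Bounding the expected number of such loops and pairs of loops with \eqref{E:deep_loop}, we get for all $s,t\ge0$,
\begin{equation}\label{E:tails}
\P(T_y>t)\le\frac{CL}{1+t},
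\qquad
\P(T_x>s,\ T_y>t)\le\frac{CL^2}{(1+s)(1+t)}.
\end{equation}
(If $s<1$ or $t<1$, drop the corresponding condition.) If $(\Cc,\Cc')$ is counted in $N_{x,y}$, then each of the two clusters meets a loop of $\Oc$, so $\Cc\not\subset U_{T_x}$ and $\Cc'\not\subset V_{T_y}$. Since $\Lc_U$, $\Lc_V$ and $\Oc$ are independent, Proposition \ref{P:count} gives
\[
\E[N_{x,y}]\le\E[n(T_x)n(T_y)]\le C\,\E\big[(T_xT_y)^{1-\theta}\big]\le CL^2\Big(\int_0^\infty\frac{t^{-\theta}}{1+t}\,\d t\Big)^2\le CL^2.
\]

\medskip
\noindent\textbf{Step 3: the contribution of $E^c$.}
By \eqref{E:deep_thick}, both thick loops leave their discs with probability at most $abL^2$. Suppose now that only $\Xi^x$ does. Define $T'$ like $T_y$, with $\Oc\cup\{\Xi^x\}$ in place of $\Oc$. By \eqref{E:deep_thick} and \eqref{E:tails},
\[
\P(T'>t,\ \Xi^x\not\subset U)\le\frac{CaL^2}{1+t},\qquad t\ge0.
\]
Condition on $\{\Xi^y\subset V\}$ and on $\Ac=(\Lc_D\setminus\Lc_V)\cup\{\Xi^x\}$, and apply Theorem \ref{T:identity} in $V$ with $A=\Xi^x$. A cluster contained in $V_{T'}$ meets no member of $\Ac$ and does not contribute. Hence
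\[
\P(J,\ \Xi^x\not\subset U,\ \Xi^y\subset V)\le\frac{\E[n(T');\ \Xi^x\not\subset U]}{w(b)}\le\frac{CaL^2}{w(b)}.
\]
The remaining case is symmetric. Since $aw(a)\le Ca^\theta$, we conclude that
\[
w(a)w(b)\,\P(J\cap E^c)\le CL^2(a^\theta+b^\theta).
\]

\medskip
\noindent\textbf{Step 4: conclusion.}
As $\P(E)\to1$, Steps 1 to 3 prove \eqref{E:lim}. They also show that $w(a)w(b)\,p_{a,b}(x,y)\le CL^2$. To obtain \eqref{E:dom} up to the boundary of $D$, note that enlarging the domain only adds loops and excursions, and so increases $p_{a,b}$. Apply the last bound in the disc $D(x,2\diam D)$ with $r=|x-y|/2$. Then $L=\log(8\diam D/|x-y|)\le C\ell(x,y)$, which proves \eqref{E:dom}.
\end{proof}

\begin{thebibliography}{ABJL23}

\bibitem[ABJL23]{ABJL}
\'E. A\"id\'ekon, N. Berestycki, A. Jego and T. Lupu.
Multiplicative chaos of the Brownian loop soup.
\emph{Proc. Lond. Math. Soc.} 126 (2023), 1254--1393.

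\bibitem[ALS20]{ALS20}
J. Aru, T. Lupu and A. Sep\'ulveda.
First passage sets of the 2D continuum Gaussian free field.
\emph{Probab. Theory Related Fields} 176 (2020).

\bibitem[ALS23]{ALS23}
J. Aru, T. Lupu and A. Sep\'ulveda.
Excursion decomposition of the 2D continuum Gaussian free field.
Preprint, 2023.

\bibitem[CG26a]{CG26a}
G. Cai and Y. Gao.
Uniqueness of generalized conformal restriction measures and Malliavin--Kontsevich--Suhov measures for $c\in(0,1]$.
\emph{Ann. Probab.} 54 (2026), 2149--2172.

\bibitem[CG26b]{CG26b}
G. Cai and Y. Gao.
Malliavin--Kontsevich--Suhov measures on the disk and the crossing probability for Brownian loop soup.
arXiv:2612.08603.

\bibitem[Eng26]{Eng26}
J. Enguehard.
Sharp crossing exponents, truncated percolation, and boundary excursions in the Brownian loop soup.
arXiv:2611.35214.

\bibitem[Fel71]{Fel71}
W. Feller.
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edition. Wiley, 1971.

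\bibitem[FL13]{FL13}
L. S. Field and G. F. Lawler.
Reversed radial SLE and the Brownian loop measure.
\emph{J. Stat. Phys.} 150 (2013).

\bibitem[JLQ23a]{JLQa}
A. Jego, T. Lupu and W. Qian.
Crossing exponent in the Brownian loop soup.
arXiv:2303.03782.

\bibitem[JLQ23b]{JLQb}
A. Jego, T. Lupu and W. Qian.
Conformally invariant fields out of Brownian loop soups.
arXiv:2307.10740. Numbering refers to the arXiv version.

\bibitem[KW16]{KW16}
A. Kemppainen and W. Werner.
The nested simple conformal loop ensembles in the Riemann sphere.
\emph{Probab. Theory Related Fields} 165 (2016).

\bibitem[Lup16]{Lup16}
T. Lupu.
From loop clusters and random interlacements to the free field.
\emph{Ann. Probab.} 44 (2016).

\bibitem[LW04]{LW04}
G. F. Lawler and W. Werner.
The Brownian loop soup.
\emph{Probab. Theory Related Fields} 128 (2004).

\bibitem[Qia26]{Qia26}
Z. Qiao.
Multi-window trace connectivity in subcritical planar Brownian loop soups.
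arXiv:2607.21342.

\bibitem[SSW09]{SSW09}
O. Schramm, S. Sheffield and D. B. Wilson.
Conformal radii for conformal loop ensembles.
\emph{Comm. Math. Phys.} 288 (2009).

\bibitem[SW12]{SW12}
S. Sheffield and W. Werner.
Conformal loop ensembles: the Markovian characterization and the loop-soup construction.
\emph{Ann. of Math.} 176 (2012).

\end{thebibliography}

\end{document}
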